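# The singularities of the relaxation spectrum of the Barrat–Mézard trap model on sparse networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The spectral density of the Barrat–Mézard trap model on a random regular graph of connectivity $c$ has peaks at the relaxation rates $k/c$, $k=0,\dots,c$. The exponents of the first two peaks are known from cavity and effective-model arguments. We determine all the exponents, with proofs, for every $c\ge3$. The spectrum has a density at every temperature $T>0$, and this density can diverge only at the rates $k/c$. At distance $d$ from such a rate it is of order $d^{mT-1}$ for $T<1/m$ and bounded for $T>1/m$, with an explicit $m$. The peak at $(c-1)/c$ has different exponents on its two sides. For $c=3$ they are $4T-1$ and $9T/2-1$.

## 1 Introduction

Trap models represent a glass by a random walk on a network of configurations with random energies. The Barrat–Mézard (BM) model [1] uses Glauber rates, so it contains both entropic and energetic barriers.

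Tapias, Paprotzki and Sollich [2] studied this model on random regular graphs. With the cavity method they derived $\rho(\lambda)\simeq\kappa_c|\lambda|^{T-1}$ for the slowest modes, with $\kappa_c\sim c^{T-1}$. The same exponent occurs in the sparse Bouchaud model [3]. They also found further divergences at $\lambda=-k/c$ numerically, and their data suggested $|\lambda+1/c|^{2T-1}$ for $k=1$. Tapias and Sollich then studied the eigenvectors [4,5]. In [5] they explained the exponent $2T-1$ by an effective model of deep saddle–minimum pairs.

We know of no prediction for the exponents with $k\ge2$, and of no proof of any of the exponents. Even the existence of a density needs an argument. Wegner's estimate [6] relies on monotone dependence on the disorder, whereas here a common shift of all energies leaves the operator unchanged.

In this paper we classify all the divergences. Sec. 2 defines the model. Sec. 3 reduces the cavity equations to an equation for one real random variable. Sec. 4 gives the results and the configurations responsible for them, and Sec. 5 concludes. The estimates are proved in Appendices A–D.

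## 2 Barrat–Mézard trap model

The traps are the $N$ nodes of a uniformly random $c$-regular graph, with $c\ge3$. We write $n=c-1$. The depths $E_i$ are independent with density $e^{-E}$, $E>0$. The variables $\sigma_i=e^{-E_i/T}$ therefore have density $Ts^{T-1}$ on $(0,1)$, and deep traps have small $\sigma_i$. The rate from $i$ to a neighbour $j$ is
$$W_{i\to j}=\frac1c\,\frac{\sigma_i}{\sigma_i+\sigma_j}.$$

Let $M^s$ be the master operator, symmetrized using detailed balance. Then $H=-cM^s$ is a sum of rank-one projections, one for each edge:
$$H=\sum_{\{i,j\}}\psi_{ij}\psi_{ij}^{\mathsf T},\qquad \psi_{ij}=\frac{\sqrt{\sigma_i}\,\mathbf e_i-\sqrt{\sigma_j}\,\mathbf e_j}{\sqrt{\sigma_i+\sigma_j}}.\tag{1}$$
By the Cauchy–Schwarz inequality, $0\le H\le c$.

The graph is locally a tree for large $N$. Comparing moments shows that the eigenvalue distribution of $H$ converges to $\mu$, the averaged spectral measure of (1) at the root of the infinite $c$-regular tree. We use the scaled rate $r=-c\lambda$. If $\mu$ has density $\varrho$, the spectral density of [2] is $\rho(\lambda)=c\varrho(-c\lambda)$.

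Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $c$ and $T$ unless stated otherwise. Inequalities between densities hold almost everywhere.

## 3 Spectral analysis

### 3.1 Cavity equations

Let $\operatorname{Im}z>0$. Consider a node with variable $\sigma$, and restrict the sum (1) to the edges of the subtree below it. Let $1/g$ be the diagonal resolvent entry of this operator at the node, and set $u=\sigma(1+1/g)$. The Schur complement formula gives
$$g=\sum_{l=1}^{n}\frac{\sigma}{\sigma+u_l}-z,\qquad G(z)=\Big(\sum_{l=1}^{c}\frac{\sigma}{\sigma+u_l}-z\Big)^{-1}.\tag{2}$$
Here the $u_l$ are independent copies of $u$, independent of $\sigma$, and $G$ is the entry of $(H-z)^{-1}$ at the root. These are the cavity equations of [2] in different variables. Spectral calculus gives
$$|u|\le1+\frac1{\operatorname{Im}z},\qquad \operatorname{Im}u\ge\frac{\sigma\operatorname{Im}z}{(c+|z|)^2}.\tag{3}$$

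### 3.2 A real equation

Let $P_w$ be the Cauchy law with centre $\operatorname{Re}w$ and width $|\operatorname{Im}w|$; for real $w$ it is a point mass. A real Möbius map $f$ sends $P_w$ to $P_{f(w)}$. Also $P_w*P_{w'}=P_{w+w'}$ when $w$ and $w'$ lie in the same half-plane. These facts are a classical tool for disordered systems [7,8].

They imply that $\nu=\nu_z:=\mathbb E P_u$ solves the following equation. Let $\sigma$, $R\sim P_z$ and $U_1,U_2,\ldots\sim\nu$ be independent, and put
$$Y_l=\frac{\sigma}{\sigma+U_l},\qquad g=\sum_{l=1}^nY_l-R,\qquad U=\sigma\Big(1+\frac1g\Big).\tag{4}$$
Then $U$ again has law $\nu$.

Regard $\nu_z$ as a law on the circle $\mathbb R\cup\{\infty\}$. Let $\mathcal S$ be the closure of $\{(z,\nu_z):\operatorname{Im}z>0,\ |z|\le c+1\}$ under weak convergence. It is compact. The map (4) is continuous outside the null event that some $U_l=-\sigma$, so every element of $\mathcal S$ solves (4). We call elements with real $z=r$ *boundary solutions*. Their uniqueness is not needed.

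Put $\chi(x)=\min(|x|,1/|x|)$. A *logarithmic density* is a density with respect to $dx/|x|$.

**Lemma 1.** *There is $\alpha>0$ such that every $\nu$ in $\mathcal S$ has a logarithmic density $q$ with $q(x)\lesssim\chi(x)^\alpha$.*

The proof is in Appendix A.

### 3.3 Recovering the spectrum

For a boundary solution, let $h$ be the density of
$$S=Y_1+\dots+Y_c.$$
We pass from $h$ to $\mu$ by spectral averaging [9]. Let $\mu_t$ be the averaged spectral measure at the root after a potential $t$ is added there. For a continuous probability density $\phi$ with small support around $0$, put $\mu_\phi=\int\phi(t)\mu_t\,dt$.

By (2), the Poisson integral of $\mu_\phi$ at $z$ is $\mathbb E\phi(R-S)$, computed with $\nu_z$. This is bounded, so $\mu_\phi$ has a density, which equals the boundary value almost everywhere. Taking a subsequential limit of $\nu_z$, we find for almost every $r\in[-\frac12,c+\frac12]$
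$$\frac{d\mu_\phi}{dr}(r)=\int\phi(r-y)\,h(y)\,dy,\tag{5}$$
where $h$ belongs to some boundary solution at $r$. As the support of $\phi$ shrinks to $0$, $\mu_\phi$ converges weakly to $\mu$.

## 4 Results: Spectral properties

### 4.1 Classification of the singularities

For $0<d\le2/3$ define
$$J_p(d)=\int_d^1t^{p-2}\,dt.$$
This is of order $d^{p-1}$ for $p<1$, $\ln(1/d)$ for $p=1$, and $1$ for $p>1$. Define the numbers $m_k^\pm$ by the following table.

| $k$ | $m_k^-$ (side $r<k$) | $m_k^+$ (side $r>k$) |
|---|---|---|
| $0$ | none | $1$ |
| $1$ | $2$ | $2$ |
| $2\le k\le c-2$ | $2k+1$ | $2k+1$ |
| $c-1$ | $2c-2$ | $9/2$ if $c=3$; $\ 2c-1$ if $c\ge4$ |
| $c$ | $c$ | none |

**Theorem 1.** *For every $c\ge3$ and $T>0$, the measure $\mu$ has a density $\varrho$. For each entry $m=m_k^\pm$ of the table:*

*(a) $\varrho(k\pm d)\lesssim J_{mT}(d)$ for $0<d\le1/2$.*

*(b) For small $d$, $\varrho(k\pm d)\gtrsim d^{mT-1}$ for the entries $m_0^+$, $m_{c-1}^-$ and $m_c^-$, and $\varrho(k\pm d)\gtrsim J_{mT}(d)$ for all other entries.*

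*In particular, $\varrho$ is bounded away from the integers. As $d\to0$,*
$$\varrho(k\pm d)\asymp d^{\,mT-1}\quad\text{if }T<1/m,\qquad \varrho(k\pm d)=O(1)\quad\text{if }T>1/m.$$

*Proof.* Let $m_k$ be the smallest entry in row $k$. Appendix B shows that every boundary solution with $|r-k|\le1/2$ satisfies
$$h(y)\lesssim J_{m_kT}(|y-k|)\qquad\text{for }|y-k|\le2/3.\tag{6}$$
It also shows that $m_n$ can be replaced by $m_n^+$ when $k=n$, $r\ge n$ and $y>n$. Appendix C shows that for $r=k\pm d$, the lower bounds in (b) hold for $h(y)$ whenever $|y-r|\le d/2$.

Insert these bounds in (5) and shrink the support of $\phi$. The right side of (6) is integrable, so its convolutions with $\phi$ converge to it in $L^1$. Hence $\mu$ is absolutely continuous, and both bounds pass to $\varrho$. ∎

We note three consequences.

- The exponents conjectured in [2] to exist for the higher peaks are, in its notation, $x_k=1-m_kT$. They do not depend on $c$ once $c\ge k+2$.
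- For $1\le k\le c-2$, the peak diverges on both sides for $T<1/m_k$. At $T=1/m_k$ the divergence is exactly logarithmic.
- For $1/m_{c-1}^+<T<1/(2c-2)$, the density diverges on one side of $\lambda=-(c-1)/c$ and is bounded on the other. For $c=3$ this window is $2/9<T<1/4$.

### 4.2 Origin of the exponents

The following picture explains the table; the proofs do not rely on it. A trap has $\sigma\sim d^{\,j}$ with probability of order $d^{\,jT}$. The number $m$ is the smallest total of the $j$'s for a cluster that pins an eigenvalue within $d$ of $k$.

- **$k=0$.** A single trap with $\sigma\sim d$ is enough.
- **$k=1$.** Take two adjacent traps with $\sigma\sim d$. Their projection in (1) has eigenvalue $1$ whatever their depths. This is the mechanism of [5].
- **General $k$.** Take a trap with $\sigma\sim d$ that has $k$ neighbours with $\sigma\sim d^2$. The total is $2k+1$.
- **$k=c$.** Take an ordinary trap whose $c$ neighbours all have $\sigma\sim d$.
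- **$k=c-1$.** Take two adjacent ordinary traps, each with $c-1$ neighbours at $\sigma\sim d$. Their block is close to $(c-1)I+\psi\psi^{\mathsf T}$, and the total is $2c-2$. This cluster only shifts the eigenvalue $c-1$ downwards, so the upper side needs a different one.
- **$c=3$, upper side of $k=2$.** Replace one of the four deep traps of the previous cluster by a trap with $\sigma\sim d^{1/2}$ that has its own neighbour at $\sigma\sim d$. This can reverse the shift, and the total is $3+\frac12+1<5$.

### 4.3 Amplitude of the slowest modes

At $k=0$ we can also prove the cavity prediction of [2] for the amplitude, in integrated form. For $z<0$, $u$ is positive and increases to a limit $u^0$ as $z\uparrow0$. Put $\mathcal C=\sum_{l=1}^c1/u_l^0$.

**Proposition 2.** *For $T<1$, as $r\to0$,*
$$\mu([0,r])\sim\mathbb E[\mathcal C^{-T}]\,r^T.$$
*The corresponding prefactor $\kappa_c=Tc^T\,\mathbb E[\mathcal C^{-T}]$ satisfies $\kappa_c\asymp c^{T-1}$, with constants depending only on $T$.*

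The proof is in Appendix D. In the time domain, it follows that the correlation function $C(0,t)=\int e^{-rt/c}\mu(dr)$ is asymptotic to $\Gamma(T)\kappa_ct^{-T}$.

## 5 Conclusions

We have shown that the spectrum of the sparse BM model has no divergences other than those at $\lambda=-k/c$. We have found the exponent and the threshold temperature on each side of every peak. The peak at $\lambda=-(c-1)/c$ is asymmetric, and for $c=3$ one of its exponents involves a half-integer.

Two questions about the density remain open. We have not computed the amplitudes for $k\ge1$. Also, exactly at $T=1/m$ for the three entries singled out in Theorem 1(b), our bounds leave a gap between a constant and a logarithm. It would also be interesting to extend the eigenvector analysis of [5] to the clusters of Sec. 4.2.

## Appendix A: Regularity of the cavity distribution

### A.1 No mass escapes to $0$ or $\infty$

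Let $(z,\nu)\in\mathcal S$ and $p=\nu(\{0,\infty\})$. In (4), $U\in\{0,\infty\}$ exactly when $g\in\{-1,0\}$. If some $U_l\notin\{0,\infty\}$, then $g$ is a rational function of $\sigma$ with a pole, so this event has probability zero. Hence $p\le p^n$, and $p$ is $0$ or $1$.

If $p=1$, then $\sum_lY_l$ is binomial with $n\ge2$ trials and takes at most two values. So $\nu=\delta_0$ or $\nu=\delta_\infty$. We exclude these cases with the flux argument of Aizenman, Sims and Warzel [10].

For $\operatorname{Im}z>0$, (2) gives
$$\operatorname{Im}u\ge|u-\sigma|^2\sum_{l=1}^n\frac{\operatorname{Im}u_l}{|\sigma+u_l|^2}.$$
Apply the arithmetic–geometric mean inequality and average the logarithm, which is integrable by (3). This yields
$$\mathbb E\ln|\sigma+u_1|-\mathbb E\ln|u-\sigma|\ge\tfrac12\ln n.$$
For real $x_0$ we have $\int\ln|x-x_0|\,P_w(dx)=\ln|w-x_0|$. Since $U$ and $U_1$ have the same law,
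$$\mathbb E\ln\frac{|\sigma+U_1|}{1+|U_1|}-\mathbb E\ln\frac{|U-\sigma|}{1+|U|}\ge\tfrac12\ln n.\tag{7}$$

Both ratios are at most $1$, and the second is at least $\sigma/(1+2|g|)$. Moreover,
$$\mathbb P(|Y_l|>t)\le\mathbb P(|\sigma+U_l|<1/t)\lesssim t^{-\min(T,1)},$$
so the second logarithm is uniformly integrable. By Fatou's lemma for the first term, (7) holds on all of $\mathcal S$. Its left side vanishes for $\delta_0$ and for $\delta_\infty$. Thus $p=0$, and by compactness
$$\Phi(t):=\sup_{\mathcal S}\nu(\chi\le t)\to0\qquad(t\to0).$$

### A.2 A bounded density

Put $Y_0=\sigma/(\sigma-U)$, so that (4) becomes $\sum_{l=0}^nY_l=R$. Define
$$v_l=Y_l(1-Y_l),\qquad V=\sum_{l=0}^nv_l=R-\sum_{l=0}^nY_l^2.$$
Differentiation gives
$$\frac{\partial\ln|U|}{\partial\ln\sigma}=\frac V{v_0},\qquad\frac{\partial\ln|U|}{\partial\ln|U_l|}=-\frac{v_l}{v_0}.$$
We bound the logarithmic density of $U$, restricted to an event $D$, by one of two changes of variable.

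*Rule 1.* With the other variables fixed, $U$ takes each value for at most $c$ values of $\sigma$, and $\ln\sigma$ has density $T\sigma^T$. So if $|V|\ge\eta|v_0|$ on $D$, the density is at most $cT/\eta$. If $\sigma\le s_0$ on $D$, we gain a factor $s_0^T$. If $D$ is contained in an event determined by the $U_l$, we gain the probability of that event.

*Rule 2.* With the other variables fixed, $U_l\mapsto U$ is a Möbius bijection. So the density at $x$ is at most $\|q\|_\infty\,\mathbb E^x[|v_0/v_l|\mathbf 1_D]$. Here $\mathbb E^x$ averages over the other variables, with $U_l$ chosen so that $U=x$.

If $|V|<\eta|v_0|$ with $\eta\le1/2$, then $|v_l|\ge|v_0|/(2n)$ for some $l\ge1$. By symmetry between the indices $l$,
$$q(x)\le\frac{cT}\eta+2n^2\|q\|_\infty\,\mathbb P^x(|V|<\eta|v_0|),\tag{8}$$
where now $Y_0=\sigma/(\sigma-x)$ and $Y_1=R-Y_0-Y_2-\dots-Y_n$.

The probability in (8) tends to zero as $\eta\to0$, uniformly in $x$ and over $\mathcal S$. Otherwise, compactness would give $x\in\mathbb R\cup\{\infty\}$ and an element of $\mathcal S$ with $\mathbb P^x(V=0)>0$. But $U_2\notin\{0,\infty\}$ almost surely, and $V\le R-Y_2^2$. So $V$, as a rational function of a real variable $\sigma$, tends to $-\infty$ at $\sigma=-U_2$. It therefore has finitely many zeros, a contradiction.

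Choose $\eta$ so that the probability is at most $1/(4n^2)$. For $\operatorname{Im}z>0$, (3) bounds $|u|/\operatorname{Im}u$ deterministically, because $|u|\le\sigma(1+1/\operatorname{Im}z)$. Hence $\|q\|_\infty<\infty$, and (8) gives
$$\|q\|_\infty\le2cT/\eta.$$
This bound passes to weak limits.

### A.3 Power law tails

For small $t$ define the events
$$D_1=\{\sigma<t^{1/16}\},\qquad D_2=\{\chi(U_l)\le t^{3/4}\text{ for all }l\}.$$
Suppose that $\chi(U)\le t$ and neither event occurs. Then $|v_0|\le4\chi(U)/\sigma$, and $|v_l|\ge\sigma\chi(U_l)/4>\sigma t^{3/4}/4$ for some $l$. By Rule 2, this case contributes $\lesssim\chi(x)t^{-7/8}$ to $q(x)$, and hence a total mass $\lesssim t^{1/8}$. With $\gamma=\min(1/8,T/16)$ and a constant $A$, we obtain
$$\Phi(t)\le At^\gamma+\Phi(t^{3/4})^2.$$

Choose $t_0$ so small that $\Phi(t_0)\le1/4$ and $At_0^{\gamma/2}\le1/4$. Then choose $0<\gamma'\le\gamma/2$ with $t_0^{\gamma'}\ge1/2$. Induction along $t_{j+1}=t_j^{4/3}$ gives $\Phi(t_j)\le t_j^{\gamma'}/2$. Hence $\Phi(t)\lesssim t^{3\gamma'/4}$.

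On $D_1$ and $D_2$, use Rule 1 where $|V|\ge|v_0|/2$ and Rule 2 elsewhere. For $D_2$, Rule 2 leaves at least $n-1\ge1$ of the $U_l$ free. So for $\chi(x)\le t$,
$$q(x)\lesssim t^\gamma+\Phi(t^{3/4}).$$
This proves Lemma 1. ∎

## Appendix B: Upper bounds

Fix $k$ and an entry $m$ of row $k$, and consider boundary solutions with $|r-k|\le1/2$. Set
$$\theta=\min\Big(T,\frac5{4m}\Big).$$
Then $\sigma$ has density $\lesssim s^{\theta-1}$, and $J_{m\theta}\asymp J_{mT}$. For $k\ge1$ we have $\theta<1$.

Suppose that $q\lesssim w$, where
$$w(x)=\min(|x|^a,|x|^{-b}),\qquad 0<a,b<1.$$
By Lemma 1 this holds for small $a$ and $b$. We will improve these exponents in finitely many steps.

### B.1 A convolution estimate

Given $\sigma=s$, the $Y_l$ are independent with a density $f_s\lesssim F_s$, where
$$F_s(y)=\frac{w(s(1-y)/y)}{|y(1-y)|}.$$
The total mass of $F_s$ is finite and independent of $s$. Also $F_{s'}\le2F_s$ for $s\le s'\le2s$. Define
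$$\Theta_{ij}(s,t)=(st)^{ia}\min(1,t/s)^{(j-i)b},\qquad\Psi_{ij}(s,d)=s^a+\int_d^1\Theta_{ij}(s,t)\frac{dt}{t^2}.$$

**Lemma 3.** *Let $0\le i\le j\le c$ with $j\ge1$. Let $I\subset[i-\frac23,i+\frac23]$ be an interval, and put $d=\sup_{y\in I}|y-i|$. Then*
$$\int_IF_s^{*j}\lesssim|I|\,\Psi_{ij}(s,d).$$

*Proof.* Write each coordinate as $y_l=\iota_l+\varepsilon_l$, where $\iota_l$ is the nearer of $0$ and $1$. Let $\varepsilon=\max_l|\varepsilon_l|$.

If $\varepsilon\ge1/(3c)$, integrate first over a coordinate with $|\varepsilon_l|\ge1/(3c)$. There $F_s\lesssim s^a$, so this region contributes $\lesssim|I|s^a$.

If $\varepsilon<1/(3c)$, exactly $i$ of the $\iota_l$ equal $1$. The $F_s$-mass of $\{|\varepsilon_l|\le t\}$ is $\lesssim(st)^a$ when $\iota_l=1$, and $\lesssim\min(1,t/s)^b$ when $\iota_l=0$. Where $|\varepsilon_l|\asymp t$, the density $F_s$ obeys the same bounds divided by $t$. Integrating first over the coordinate with the largest $|\varepsilon_l|$, the region $\varepsilon\asymp t$ contributes $\lesssim|I|\Theta_{ij}(s,t)/t$. Sum this over dyadic $t\ge d/(2c)$.

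The remaining region $\varepsilon\le d/(2c)$ contributes only if $|I|\ge d/2$. It then contributes $\lesssim\Theta_{ij}(s,d)\lesssim|I|\Theta_{ij}(s,d)/d$. ∎

### B.2 Improving the exponents

Use $y=Y_0$ in place of $\sigma$ as the integration variable in (4). This gives
$$q(x)=T\int\sigma^Tf_\sigma^{*n}(r-y)\,dy,\qquad\sigma=\frac{xy}{y-1}\in(0,1).$$
A dyadic block $\sigma\in[s,2s]$ contributes $\lesssim s^\theta\int F_s^{*n}$, integrated over the corresponding range of $r-y$. Since $q$ is bounded, only small and large $|x|$ matter.

*Small $|x|$, for $k\ge1$.* The blocks with $s<8|x|$ contribute $\lesssim|x|^\theta$ in total. In the other blocks, $|y-1|\le8|x|/(7s)\le1/7$. Lemma 3 gives
$$q(x)\lesssim|x|^\theta+|x|\int_{|x|}^1s^{\theta-2}\,\Psi_{k-1,n}(s,|x|/s)\,ds.\tag{9}$$
The term $s^a$ in $\Psi$ contributes $\lesssim|x|^\theta$. With $p=st$, the other term equals
$$|x|\int_{|x|}^1p^{(k-1)a-2}\int_p^1s^{\theta-1}\min(1,p/s^2)^{(c-k)b}\,ds\,dp.\tag{10}$$
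The inner integral is $\lesssim p^{\min(\theta/2,(c-k)b)}$ when these two exponents differ. We can ensure that they do by lowering $b$ slightly. So $a$ can be replaced by
$$a'=\min\Big\{\theta,\ (k-1)a+\min\big(\theta/2,(c-k)b\big)\Big\}.\tag{11}$$

*Large $|x|$, for $k\le n$.* Now $|y|\lesssim s/|x|$ in every block, so
$$q(x)\lesssim\frac1{|x|}\int_0^1s^{\theta}\,\Psi_{k,n}(s,s/|x|)\,ds.$$
Substitute $p=t/s$ and use $st\le\min(1,p)$. This gives
$$q(x)\lesssim\frac1{|x|}\int_{1/|x|}^\infty\min(1,p)^{ka+(n-k)b}\,\frac{dp}{p^2}.\tag{12}$$
So $b$ can be replaced by any $b'<1$ with $b'\le ka+(n-k)b$.

We iterate these two replacements, always keeping the better exponent. The result is as follows.

- For $k\le c-2$, each step raises $b$ by at least a fixed amount, so we reach $b=3/4$.
- For $k=1$, (11) then gives $a=\theta/2$.
- For $k\ge2$, each step raises $a$ by at least a fixed amount until $a=\theta$.
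- For $k=n$, (12) then gives $b=n\theta$, which is less than $1$.

### B.3 Proof of (6)

Apply Lemma 3 with $j=c$ to short intervals, and average over $\sigma$. For $d=|y-k|\le2/3$,
$$h(y)\lesssim1+\int_d^1t^{ka-2}\int_0^1s^{\theta+ka-1}\min(1,t/s)^{(c-k)b}\,ds\,dt.\tag{13}$$
If $\theta+ka\ne(c-k)b$, this is $\lesssim J_p(d)$ with
$$p=ka+\min\big(\theta+ka,\ (c-k)b\big).$$
For $k\le c-2$ we have $\theta+ka\le5/4<(c-k)b$. So $p=\theta$ for $k=0$, $p=2\theta$ for $k=1$, and $p=(2k+1)\theta$ otherwise. For $k=n$ we get $p=2n\theta$, and for $k=c$ we get $p=c\theta$. This proves (6).

### B.4 The upper side of $k=n$

Let $n\le r\le n+\frac12$ and $m=m_n^+$, so that $a=\theta$ and $b=n\theta$. Put $\Delta=\theta/2$ for $c=3$ and $\Delta=3\theta/2$ for $c\ge4$. The choice of $\theta$ ensures $n\theta+\Delta<1$ and $3\theta<1$. We claim that
$$q(x)\lesssim|x|^{\theta+\Delta}\quad(-1<x<0),\qquad q(x)\lesssim x^{-n\theta-\Delta}\quad(x>1).\tag{14}$$
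Each time such a bound is established, we lower $w$ accordingly.

*First bound.* For $x<0$ we have $0<y<1$, so $r-y>n-1\ge1$. Some coordinate is then at least $1/n$, and this set has $F_s$-mass $\lesssim s^\theta$. The blocks with $s<8|x|$ therefore contribute $\lesssim|x|^{2\theta}$. So does the term $s^a$ in (9). The term (10) is $\lesssim|x|^{(n-1/2)\theta}$. This proves the first bound for $c=3$, and gives $q(x)\lesssim|x|^{2\theta}$ on $(-1,0)$ for $c\ge4$.

For $c\ge4$, repeat the argument using $r-y>2$. There are two cases.

- Some coordinate is at least $3/2$. On this set $F_s$ and its mass are now $\lesssim s^{2\theta}$.
- Two coordinates are at least $1/(2n)$. Each has mass $\lesssim s^\theta$.

In the region $\varepsilon\ge1/(3c)$ of Lemma 3, the second case leaves one such coordinate besides the one integrated first. So both terms $|x|^{2\theta}$ become $|x|^{3\theta}$. Since $n-\frac12\ge\frac52$, the first bound follows.

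*A one-sided form of Lemma 3.* Suppose that $I\subset(i,i+\frac23]$. In the region $\varepsilon<1/(3c)$ we then have $\sum_l\varepsilon_l>0$, so some $\varepsilon_l\ge\varepsilon/c$. Integrate first over this coordinate.

- If $\iota_l=1$, it corresponds to a small negative $U_l$. The first bound of (14) multiplies $\Theta_{ij}$ by $(st)^\Delta$.
- If $\iota_l=0$, it corresponds to a positive $U_l\asymp s/t$. The second bound of (14), once proved, multiplies $\Theta_{ij}$ by $\min(1,t/s)^\Delta$.

*Second bound.* For large positive $x$ we have $r-y>n$, and $i=j=n$, so only $\iota_l=1$ occurs. The exponent in (12) becomes $n\theta+\Delta$. This completes (14).

Finally, for $y>n$ we may replace $\Theta_{n,c}$ by
$$(st)^{n\theta+\Delta}\min(1,t/s)^{n\theta}+(st)^{n\theta}\min(1,t/s)^{n\theta+\Delta}.$$
Since $\Delta\ne\theta$, its integral against $s^{\theta-1}ds$ is $\lesssim t^{2n\theta+\min(\Delta,\theta)}=t^{m_n^+\theta}$. Hence $h(y)\lesssim J_{m_n^+T}(y-n)$. ∎

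## Appendix C: Lower bounds

We write $U\approx t$ when $U/t$ lies between two positive constants, and we consider boundary solutions with $r\in[0,c]$.

Suppose $U_1,\dots,U_c>0$. Then $S(s)=\sum_ls/(s+U_l)$ is increasing, and $sS'(s)=\sum_lY_l(1-Y_l)$. We use the following observation repeatedly:

$(*)$ If $S(s_1)<y<S(s_2)$ with $s_2\le1$, and $sS'\le B$ on $[s_1,s_2]$, then the density of $S$ at $y$, given the $U_l$, is at least $Ts_1^T/B$.

### C.1 Values of order one

We show that $U\approx1$ has probability $\gtrsim1$, and that for $r$ near $1$ so does $U\approx-1$. By compactness it is enough to prove that every $\nu$ charges $(0,\infty)$, and that at $r=1$ it also charges $(-\infty,0)$. Note that $U<0$ exactly when $-1<g<0$.

Suppose $U<0$ almost surely. Then $\nu$ cannot charge $(-1,0)$, since the pole of $g$ at $\sigma=-U_1$ would give $|g|>1$ with positive probability. So $u_*=\operatorname{ess\,inf}|U|\ge1$. With positive probability all $|U_l|<3u_*/2$. Then $|U|<\sigma/|g|<3u_*/(2n)<u_*$, a contradiction.

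Suppose $r=1$ and $U>0$ almost surely. Then small $\sigma$ gives $-1<g<0$, again a contradiction.

### C.2 Small positive values

Take $\sigma\in[t,2t]$ with $t$ small.

For $r\ge3/2$, take all $U_l\approx1$. Then $g=-r+O(t)$, so
$$\mathbb P(U\approx t)\gtrsim t^T.\tag{15}$$

For $|r-1|=d$, take all $U_l\approx-1$. If $t/d$ exceeds a large constant, then $1+g\approx-t$. Since $U=\sigma(1+g)/g$,
$$\mathbb P(U\approx t^2)\gtrsim t^T.\tag{16}$$

### C.3 The generic peaks

Let $1\le k\le n$ and $|r-k|=d$. Put $m=2$ for $k=1$ and $m=2k+1$ otherwise. Let $t$ be small, with $t/d$ above a large constant.

Consider the event that $U_1,\dots,U_k\approx t^2$ and the other $U_l\approx1$. By (15) and (16) it has probability $\gtrsim t^{(m-1)T}$. On this event,
$$S(s)-k=\sum_{l>k}\frac s{s+U_l}-\sum_{l\le k}\frac{U_l}{s+U_l}.$$
For $t^2\le s\le1$ the two sums are of order $s$ and $t^2/s$. So for a large constant $A$ we have $S(t/A)<k-t$ and $S(At)>k+t$, with $sS'\lesssim t$ in between. By $(*)$, the event contributes $\gtrsim t^{mT-1}$ to $h(y)$ for $|y-k|\le t$.

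These events are disjoint when $t$ runs through a sufficiently sparse geometric sequence. Summing over them gives $h(y)\gtrsim J_{mT}(d)$. This covers both sides for $1\le k\le c-2$, and the entry $m_n^+$ for $c\ge4$.

### C.4 The entry $9/2$

Let $c=3$ and $r=2+d$. Take $t$ as in C.3, and let $\zeta$ be a small constant. We build the event in three steps.

1. In (4) take $\sigma\in[\sqrt t,2\sqrt t]$, $U_1\approx\zeta t$ and $U_2\approx1$. Then $1+g=Y_2-(1-Y_1)-d\approx\sqrt t$. Hence $\mathbb P(U\approx-t)\gtrsim t^{3T/2}$.
2. In (4) take $\sigma\in[\frac12,1]$, $U_1\approx-t$ and $U_2\approx\zeta t$. Then $g=(Y_1-1)-(1-Y_2)-d\approx t$. Hence $\mathbb P(U\approx1/t)\gtrsim t^{5T/2}$.
3. At the root take $U_1,U_2\approx\zeta t$ and $U_3\approx1/t$. This has probability $\gtrsim t^{9T/2}$. Then $S(1)>2+2d$, and $S(s_1)<2$ for a small constant $s_1$. In between, $sS'\lesssim t$.

By $(*)$, this event contributes $\gtrsim t^{9T/2-1}$ to $h(y)$ for $2\le y\le2+2d$. Summing over $t$ as before gives $h(y)\gtrsim J_{9T/2}(d)$.

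### C.5 The three remaining entries

In each case $|y-r|\le d/2$, and $sS'\lesssim d$ on the interval used in $(*)$.

*Case $r=d$.* Take all $U_l\approx1$. Then $(*)$ applies with $s_1,s_2\asymp d$, so $h(y)\gtrsim d^{T-1}$.

*Case $r=c-d$.* Take all $U_l\approx\zeta d$, which has probability $\gtrsim d^{cT}$. Then $S(1)>c-d/2$, and $S(s_1)<c-2d$ for a small constant $s_1$. So $h(y)\gtrsim d^{cT-1}$.

*Case $r=n-d$.* In (4), taking $\sigma\in[\frac12,1]$ and all $U_l\approx\zeta d$ gives $g\in[d/2,d]$. Hence $\mathbb P(U\approx1/d)\gtrsim d^{nT}$. At the root take $U_c\approx1/d$ and the other $U_l\approx\zeta d$. Then $S(1)>n-d/2$, and $S(s_1)<n-2d$ for a small constant $s_1$. So $h(y)\gtrsim d^{2nT-1}$. ∎

## Appendix D: Amplitude of the slowest modes

For $z=-p<0$, (2) reads
$$u=\sigma+\Big(\frac p\sigma+\sum_{l=1}^n\frac1{\sigma+u_l}\Big)^{-1}.\tag{17}$$
The essential supremum $\bar u$ of $u$ is finite and satisfies $\bar u\le1+(1+\bar u)/2$. So $\sigma\le u\le3$.

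Substitute $\sigma=py$ in $G$. By dominated convergence, as $p\to0$,
$$p^{1-T}\int\frac{\mu(dr)}{r+p}=\mathbb E\int_0^{1/p}\frac{Ty^{T-1}\,dy}{1+y\sum_{l=1}^c(py+u_l)^{-1}}\ \longrightarrow\ \frac{\pi T}{\sin\pi T}\,\mathbb E[\mathcal C^{-T}].$$
Karamata's Tauberian theorem for Stieltjes transforms [11, Sec. 1.7] states that, for $0<T<1$, a limit $B$ on the left implies $\mu([0,r])\sim B\frac{\sin\pi T}{\pi T}r^T$. This is the first claim.

It remains to show that $\mathbb E[\mathcal C^{-T}]\asymp1/c$, with constants depending only on $T$.

*Lower bound.* We have $\mathcal C\le\sum_l1/\sigma_l$. With probability at least $1/4$, all $c$ of the $\sigma_l$ exceed $c^{-1/T}$. Given this, the sum has mean $\lesssim c^{1/T}$. Jensen's inequality gives the bound.

*Upper bound.* Let $12\le A\le n$ and $\ell=(A/n)^{1/T}$. Call a node good if it is the root of an infinite binary subtree on which $\sigma\le\ell$. Iterating (17) shows that $u^0\le3\ell$ at a good node.

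A binomial variable with $n$ trials and mean $A/2$ is at most $1$ with probability at most $(1+A/2)e^{-A/4}\le1/2$. By induction on the depth of the subtree, a node is therefore good with probability at least $A/(2n)$. Hence
$$\mathbb P(\mathcal C^{-T}>3^TA/n)\le e^{-A/2}.$$
Since $\mathcal C\ge1$ always, integrating over $A$ gives $\mathbb E[\mathcal C^{-T}]\lesssim1/c$. ∎
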